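\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\SSS}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nto}{\not\to}

\begin{document}

\title{The universal intervals of relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite relational structures of a fixed signature are ordered by the existence of homomorphisms. We determine which intervals of this order are universal, that is, contain every countable partial order. An interval is either universal or embeds into a finite power of the chain $0>1>2>\dots>\infty$, and an explicit finite test decides which case occurs. In particular, one infinite antichain or one infinite ascending chain already forces universality. This settles the case of relational structures left open by Fiala, Hubi\v cka, Long and Ne\v set\v ril.
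\end{abstract}

\maketitle

\section*{Introduction}

\noindent Write $\A\le\B$ if there is a homomorphism from $\A$ to $\B$. After homomorphically equivalent structures are identified, this turns the finite structures of a given signature into a countable partial order, the \emph{homomorphism order}. It compares constraint satisfaction problems by inclusion of their yes-instances, and, read backwards, it is the containment order of Boolean conjunctive queries.

The homomorphism order of graphs is \emph{universal}: every countable partial order embeds into it~\cite{PT}. Welzl~\cite{Welzl} showed that it is dense above the single edge. Fiala, Hubi\v cka, Long and Ne\v set\v ril~\cite{FHLN} unified the two results by proving that every interval of undirected graphs is either universal or a gap. They called this the \emph{fractal property}.

Other signatures behave differently. Ne\v set\v ril and Tardif~\cite{NT} showed that every relational tree is the top of a gap, and the oriented paths of height three form an infinite descending chain of gaps~\cite{NZ}. So there are infinite intervals that are not universal. The concluding remarks of~\cite{FHLN} leave the case of relational structures open for this reason. They also suggest a \emph{gap--universal dichotomy}: in a natural universal class, every interval should contain a gap or a copy of the whole class.

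The progress that we know of concerns digraphs. Hubi\v cka, Ne\v set\v ril and Oviedo~\cite{HNO} studied intervals bounded by oriented trees that are not paths, and remarked that a characterisation of all universal intervals of digraphs seems to be complicated. Together with Serra~\cite{HNOS}, they proved that intervals between oriented paths or trees of height at least four are universal. Height has no counterpart for general signatures, and Example~\ref{ex:star} shows that a tree with only three tuples can already lie above a universal interval.

Here we characterise the universal intervals for every finite signature and describe the order structure of all the other intervals. The main step is to show that the predecessor of a tree is almost never equivalent to a tree. The exceptions are stars and zigzags.

\subsection*{Organization of the paper}

Section~1 states the results, and Section~2 fixes the terminology. Section~3 describes the predecessor of a tree. In Section~4 we identify the exceptional trees. Section~5 shows that a core with a cycle produces a universal interval. The dichotomy is proved in Section~6, and Section~7 contains examples and questions.

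\section{The main results}

\noindent Fix a finite relational signature. For $\A<\B$, the interval $[\A,\B]$ consists of the structures $\Y$ with $\A\to\Y\to\B$, taken up to homomorphic equivalence. Let
\[
\mathcal X(\A,\B)=\{\X \mid \X\text{ is connected},\ \X\to\B,\ \X\nto\A\}.
\]

Two kinds of tree play a special part. A \emph{star} is a tree in which at most one vertex lies in more than one tuple. A \emph{zigzag} is an alternating path in one binary relation with one further tuple attached at each end; see Definition~\ref{def:zigzag}. We call a tree \emph{exceptional} if it is a star or a zigzag.

Every core tree $\T$ with at least one tuple has a greatest structure $\T^-$ strictly below it, which we construct in Section~3. Let $\mathcal K(\B)$ be the finite set consisting of
\begin{itemize}
\item the connected components of the core of $\B$, and
\item the connected components of the core of $\SSS^-$, for each core star $\SSS\to\B$ with at least one tuple.
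\end{itemize}

\begin{thm}\label{thm:main}
For finite structures $\A<\B$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The interval $[\A,\B]$ is not universal.
\item Every member of $\mathcal X(\A,\B)$ is homomorphically equivalent to a tree.
\item Every $\K\in\mathcal K(\B)$ with $\K\nto\A$ is a tree, and either $\K$ is exceptional or $\K^-\to\A$.
\item The interval $[\A,\B]$ embeds into $(\mathbb N\cup\{\infty\},\ge)^k$ for some $k$.
\item The interval $[\A,\B]$ contains no infinite antichain.
\item The interval $[\A,\B]$ contains no infinite strictly ascending chain.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{prop:universal}, (ii)$\Rightarrow$(iii) is Proposition~\ref{prop:test}, and (iii)$\Rightarrow$(iv) is Proposition~\ref{prop:thin}. A finite product of well-orders has no infinite antichain and no infinite strictly descending chain, so (iv) implies (v) and (vi). Each of these implies (i).
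\end{proof}

\begin{cor}\label{cor:dichotomy}
Every interval is either universal or has a gap in each of its nontrivial subintervals. It is decidable which alternative holds.
\end{cor}

\begin{proof}
Under (vi), every nontrivial subinterval has a maximal element strictly below its top, and this gives a gap. Condition (iii) is a finite test.
\end{proof}

For digraphs the test is particularly simple. Let $\PP_3$ be the directed path with three edges.

\begin{cor}\label{cor:digraphs}
An interval $[\A,\B]$ of digraphs fails to be universal if and only if every component $\K$ of the core of $\B$ with $\K\nto\A$ is an oriented tree satisfying $\K\to\PP_3$ or $\K^-\to\A$.
\end{cor}

Much of Corollary~\ref{cor:digraphs} can be assembled from~\cite{NZ,HNO,HNOS}. Our proof does not use those papers.

\section{Background and definitions}

\subsection{Structures, trees and cores}

All structures are finite and nonempty, and all arities are positive. A \emph{tuple} of a structure is a relation symbol together with a member of the corresponding relation. The \emph{incidence graph} is the bipartite multigraph on vertices and tuples that joins each tuple to each of its entries, once per position.

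A structure is \emph{connected}, or a \emph{tree}, if its incidence graph is. Its \emph{girth} is that of the incidence graph, where two parallel edges form a cycle. Thus in a tree the entries of a tuple are distinct, and different tuples share at most one vertex. The \emph{degree} of a vertex is the number of tuples containing it.

If $v$ is an entry of a tuple $e$ in a tree, the \emph{branch} at $(v,e)$ consists of $v$, of $e$, and of everything reached from $v$ through $e$.

A \emph{core} is a structure all of whose endomorphisms are automorphisms. Every structure retracts onto a core, unique up to isomorphism. Components of cores are cores. A retract of a tree is a tree, so a structure is equivalent to a tree exactly when its core is a tree. The following fact is well known; see~\cite{NT}.

\begin{lem}\label{lem:rigid}
The only endomorphism of a core tree is the identity.
\end{lem}

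\begin{proof}
An automorphism acts on the incidence tree and preserves its bipartition, so it fixes a node. If it is not the identity, some fixed node has a neighbour that is moved. A fixed tuple has fixed entries, so this node is a vertex $v$, and a tuple $e$ containing $v$ is moved. This tuple is not unary. Apply the automorphism on the branch at $(v,e)$ and the identity elsewhere. The result is an endomorphism that misses the other entries of $e$, a contradiction.
\end{proof}

\subsection{Large girth}

We use the sparse incomparability lemma in the following form.

\begin{thm}[Feder and Vardi~\cite{FV}; see also~\cite{Kun}]\label{thm:sparse}
If $\X\nto\C$ and $g\in\mathbb N$, then there is a structure $\Y$ of girth greater than $g$ with $\Y\to\X$ and $\Y\nto\C$.
\end{thm}

We also use the standard fact that a finite connected multigraph has finite covers of arbitrarily large girth. This follows from the residual finiteness of free groups.

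\section{The predecessor of a tree}

\noindent The following construction is a form of the predecessor of Ne\v set\v ril and Tardif~\cite{NT}. We include proofs because we need its internal structure.

\begin{defi}
Let $\T$ be a core tree with at least one tuple. The vertices of $\T^-$ are the pairs $(v,e)$, where $e$ is a tuple of $\T$ and $v$ is an entry of $e$. For every tuple $e=(v_1,\dots,v_r)$ of $\T$ in a relation $R$, the relation $R$ of $\T^-$ contains all tuples
\[
\bigl((v_1,e_1),\dots,(v_r,e_r)\bigr)\quad\text{such that } e_i\ne e\text{ for at least one } i.
\]
There are no other tuples.
\end{defi}

The first projection is a homomorphism $\T^-\to\T$. We say that $(v,e)$ lies \emph{over} $v$.

\begin{lem}\label{lem:pred}
We have $\T\nto\T^-$. If $\X\to\T$ and $\T\nto\X$, then $\X\to\T^-$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rigid}, a homomorphism $\T\to\T^-$ would have the form $v\mapsto(v,c(v))$. Every tuple $e$ would then have an entry $v$ with $c(v)\ne e$. Move from a vertex $v$ to the tuple $c(v)$, from there to an entry $v'$ with $c(v')\ne c(v)$, and continue. This is an infinite walk without backtracking in a finite tree, which is impossible.

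Now let $f\colon\X\to\T$ and suppose that $\T\nto\X$. Say that a vertex $x$ with $f(x)=v$ \emph{lifts} a tuple $e$ containing $v$ if there is a homomorphism $s$ from the branch at $(v,e)$ to $\X$ such that $s(v)=x$ and $f\circ s$ is the identity. No $x$ lifts all tuples containing $f(x)$, since the lifts would combine into a homomorphism $\T\to\X$.

Root $\T$ at a vertex. For each $x$, choose a tuple $c(x)$ containing $f(x)$ that $x$ does not lift. Choose the tuple leading from $f(x)$ towards the root only if there is no other choice.

Consider a tuple $(x_1,\dots,x_r)$ of $\X$ with image $e$, and let $f(x_j)$ be the entry of $e$ nearest the root. Suppose that $c(x_i)=e$ for all $i\ne j$. Then each such $x_i$ lifts all the other tuples containing $f(x_i)$. Hence $x_j$ lifts $e$, and $c(x_j)\ne e$. It follows that $x\mapsto(f(x),c(x))$ is a homomorphism $\X\to\T^-$.
\end{proof}

\begin{lem}\label{lem:fibre}
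If a homomorphism $g\colon\T^-\to\SSS$ identifies two distinct vertices over the same vertex of $\T$, then $\T\to\SSS$.
\end{lem}

\begin{proof}
Let $e$ and $d$ be distinct tuples containing $v$. Map the branch at $(v,d)$ to $\T^-$ as follows. Send $v$ to $(v,e)$, and send every other vertex $u$ to $(u,d_u)$, where $d_u$ is the tuple leading from $u$ towards $v$. This is a homomorphism: for each tuple of the branch, the image of its entry nearest $v$ has a different tuple as second coordinate.

So all branches at $v$ except the one through $e$ map to $\T^-$ with $v$ sent to $(v,e)$. If $g(v,e)=g(v,e')$ with $e\ne e'$, then all branches at $v$ map to $\SSS$ with $v$ sent to this common vertex.
\end{proof}

Call a tuple of $\T$ \emph{inner} if at least two of its entries have degree at least two. The path between two vertices of degree at least two consists of inner tuples. Hence $\T$ is a star exactly when it has no inner tuple. Otherwise the inner tuples form a subtree containing all vertices of degree at least two.

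\begin{lem}\label{lem:connected}
If $\T$ is not a star, then $\T^-$ is connected.
\end{lem}

\begin{proof}
Suppose that $v$ is an entry of distinct tuples $e$ and $d$. Then $(v,d)$ forms a tuple of $\T^-$ together with any choice of vertices over the other entries of $e$.

If $e$ is inner, this applies to two of its entries, so all vertices over entries of $e$ lie in one component. Consequently all vertices over vertices of degree at least two lie in one component. Finally, a vertex $u$ of degree one lies in a tuple $e$ with an entry $v$ of degree at least two. The only vertex over $u$ then shares a tuple with a vertex over $v$.
\end{proof}

\section{The exceptional trees}

\begin{defi}\label{def:zigzag}
A \emph{zigzag} of length $\ell\ge1$ is a tree consisting of the following.
\begin{itemize}
\item Vertices $v_0,\dots,v_\ell$ and tuples $e_1,\dots,e_\ell$ of a single binary relation. The entries of $e_i$ are $v_{i-1}$ and $v_i$, and $v_i$ has the same position in $e_i$ as in $e_{i+1}$.
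\item A tuple $t$ containing $v_0$ and a tuple $t'$ containing $v_\ell$. They may belong to any relations, and their other entries have degree one.
\end{itemize}
For such a zigzag $\Z$ and for $m\ge\ell$ with $m\equiv\ell\pmod 2$, let $\Z_m$ be the zigzag obtained by lengthening the alternating path to $m$ tuples.
\end{defi}

Folding the path gives $\Z_{m+2}\to\Z_m$.

\subsection{Predecessors that are trees}

The next proposition is the main step.

\begin{prop}\label{prop:key}
If a core tree $\T$ is not exceptional, then $\T^-$ is not homomorphically equivalent to a tree.
\end{prop}

\begin{proof}
Suppose that $\T$ is not a star and that $\T^-$ is equivalent to a tree $\SSS$. We show that $\T$ is a zigzag. Fix $g\colon\T^-\to\SSS$. Since $\T\nto\SSS$, Lemma~\ref{lem:fibre} shows that $g$ is injective on the vertices over any one vertex of $\T$.

Let $e$ be an inner tuple, with entries $v,w$ of degree at least two. Choose distinct vertices $y,y'$ over $w$.

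\smallskip
\noindent\emph{The tuple $e$ is binary.} Suppose it has a third entry. Choose $x=(v,d)$ with $d\ne e$, and fix vertices over all entries of $e$ other than $v$ and $w$. Completing these choices by $y$ and by $y'$ gives two tuples of $\T^-$ that agree in at least two positions. Their images in the tree $\SSS$ share two vertices, so they are equal. Thus $g(y)=g(y')$, a contradiction.

\smallskip
\noindent\emph{Both entries of $e$ have degree two.} Suppose that $v$ lies in distinct tuples $d,d'$ other than $e$. Each of $(v,d)$ and $(v,d')$ forms a tuple with each of $y$ and $y'$. The map $g$ identifies neither of these two pairs, and a tree has no tuple with a repeated entry. The four tuples therefore map onto a cycle of $\SSS$, a contradiction. The argument for $w$ is the same.

\smallskip
It follows that the inner tuples form a path $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ all of whose vertices have degree two. The only other tuples are a tuple $e_0$ containing $v_0$ and a tuple $e_{\ell+1}$ containing $v_\ell$. These are not inner, so their other entries have degree one.

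\smallskip
\noindent\emph{The path alternates.} Let $1\le i<\ell$. The two vertices over $v_i$ have distinct images $a,b$ in $\SSS$. Both are joined to $(v_{i-1},e_{i-1})$ by tuples over $e_i$. Both are also joined to $(v_{i+1},e_{i+2})$ by tuples over $e_{i+1}$. This gives two paths from $a$ to $b$ in $\SSS$, each consisting of two binary tuples. Since $\SSS$ is a tree, the paths coincide. Hence $e_i$ and $e_{i+1}$ belong to the same relation, and $v_i$ has the same position in both.

\smallskip
Thus $\T$ is a zigzag.
\end{proof}

\subsection{Structures below a zigzag}

\begin{lem}\label{lem:zigzag}
Let $\Z$ be a zigzag of length $\ell$, and let $\X$ be connected with $\X\to\Z$. Then $\X$ is equivalent to a star or to some $\Z_m$. In particular, the core of $\X$ is an exceptional tree.
\end{lem}

\begin{proof}
Fix $f\colon\X\to\Z$. Let $G$ be the graph whose vertices are those over $v_0,\dots,v_\ell$ and whose edges are the tuples over $e_1,\dots,e_\ell$. Call a vertex \emph{left} if it lies over $v_0$ and belongs to a tuple over $t$. Define \emph{right} vertices in the same way, using $v_\ell$ and $t'$.

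\smallskip
\noindent\textbf{Case 1.} \emph{No path of $G$ joins a left vertex to a right vertex.}

Take the components of $G$ containing left vertices, together with all entries of tuples over $t$. Every tuple meeting this set is contained in it, and the set contains no right vertex. As $\X$ is connected, it cannot have both left and right vertices. By symmetry, assume that there is no tuple over $t'$.

Folding the path now maps $\X$ to the star with tuples $t$ and $e_1$. If some vertex of $\X$ lies in tuples over both of these, then $\X$ is equivalent to this star. Otherwise, by connectedness, all tuples of $\X$ lie over just one of them. Then $\X$ is equivalent to a single tuple or to a single vertex with no tuples.

\smallskip
\noindent\textbf{Case 2.} \emph{Some path of $G$ joins a left vertex to a right vertex.}

Let $m$ be the least length of such a path. Each edge changes the index of the image by one, so $m\ge\ell$ and $m\equiv\ell\pmod2$. The path and the tuples at its ends give $\Z_m\to\X$.

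For a vertex $x$ over $v_i$, let $d(x)\in\mathbb N\cup\{\infty\}$ be its distance in $G$ from the set of left vertices. When finite, $d(x)$ has the parity of $i$. Let $m_x$ be the member of $\{m-1,m\}$ with the parity of $i$. Send $x$ to the path vertex of $\Z_m$ with index $\min(d(x),m_x)$.

Adjacent vertices receive consecutive indices, and parities are preserved. Left vertices receive index $0$ and right vertices receive index $m$. Mapping the remaining vertices as $f$ does, we obtain $\X\to\Z_m$.

\smallskip
For the last assertion, the core of a star is a star. A proper subtree of $\Z_m$ omits $t$ or $t'$, so it is equivalent to a star by Case~1. Hence the core of $\Z_m$ is either $\Z_m$ or a star.
\end{proof}

\section{Cycles give universal intervals}

\noindent We embed a binary tree of connected structures into $\mathcal X(\A,\B)$ and then take finite disjoint unions. The use of large girth for this purpose follows~\cite{FHLN}. The first lemma is a version of the universality of sets of words due to Hubi\v cka and Ne\v set\v ril~\cite{HN}.

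\begin{lem}\label{lem:words}
For every countable partial order $(P,\preceq)$ there are finite sets $W(x)$ of binary words, for $x\in P$, such that $x\preceq x'$ if and only if every word of $W(x)$ has a prefix in $W(x')$.
\end{lem}

\begin{proof}
Assume that $P$ is an initial segment of $\mathbb N$, and write $\le$ for the usual order of integers. A word $w_0\dots w_y$ is \emph{$y$-admissible} if $w_y=1$ and $\{i\mid w_i=1\}$ is upward closed in $(\{0,\dots,y\},\preceq)$. Let $W(x)$ consist of the $y$-admissible words for all $y$ with $y\le x$ and $y\preceq x$.

Suppose that $x\preceq x'$ and that $w\in W(x)$ is $y$-admissible. Then $y\preceq x'$. If $y\le x'$, then $w\in W(x')$. Otherwise $w_{x'}=1$, and the prefix $w_0\dots w_{x'}$ belongs to $W(x')$.

Conversely, define $w=w_0\dots w_x\in W(x)$ by setting $w_i=1$ exactly when $x\preceq i$. If $w$ has a $y$-admissible prefix with $y\preceq x'$, then $x\preceq y\preceq x'$.
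\end{proof}

\begin{prop}\label{prop:universal}
If some $\X\in\mathcal X(\A,\B)$ is not equivalent to a tree, then $[\A,\B]$ is universal.
\end{prop}

\begin{proof}
Take a finite cover of the incidence graph of $\X$ whose girth exceeds the number of vertices and tuples of $\X$. It is the incidence graph of a structure $\X'\to\X$. Every tree that maps to $\X$ lifts to $\X'$. On the other hand, $\X\nto\X'$: the image would be a tree, and $\X$ would be equivalent to it.

We construct connected structures $\Y_w\to\X$, indexed by binary words, such that
\begin{enumerate}[label=(\alph*)]
\item $\Y_w\nto\A$ and $\Y_w\nto\X'$, and
\item $\Y_w\to\Y_u$ if and only if $u$ is a prefix of $w$.
\end{enumerate}
Assign $\X$ to the empty word, and treat the other words in order of length.

Let $w$ be the next word, and let $v$ be $w$ without its last letter. Let $\C$ be the disjoint union of $\A$, of $\X'$, and of all previously constructed $\Y_u$ for which $u$ is not a prefix of $v$. Since $\Y_v$ is connected, (a) and (b) give $\Y_v\nto\C$.

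By Theorem~\ref{thm:sparse} there is $\Y\to\Y_v$ with $\Y\nto\C$ whose girth exceeds the number of vertices and tuples of each earlier $\Y_u$. Let $\Y_w$ be a component of $\Y$ that does not map to $\C$. Then (a) holds for $w$, and $\Y_w$ maps to an earlier $\Y_u$ exactly when $u$ is a prefix of $v$.

No earlier $\Y_u$ maps to $\Y_w$. Its image would be a tree mapping to $\X$, and therefore to $\X'$, contrary to (a). This completes the construction.

Given a countable partial order, take the sets $W(x)$ from Lemma~\ref{lem:words} and send $x$ to
\[
\A\sqcup\bigsqcup_{w\in W(x)}\Y_w .
\]
This structure lies in $[\A,\B]$. Each $\Y_w$ is connected and does not map to $\A$, so (b) and Lemma~\ref{lem:words} show that the assignment is an order embedding.
\end{proof}

\section{The dichotomy}

\noindent A vertex of a core star lies in at most one tuple for each relation symbol and position. There are therefore only finitely many core stars in our signature, and $\mathcal K(\B)$ is finite. Its members are connected cores that map to $\B$. A member that does not map to $\A$ has at least one tuple.

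\begin{prop}\label{prop:test}
Condition \textup{(ii)} of Theorem~\ref{thm:main} implies condition \textup{(iii)}.
\end{prop}

\begin{proof}
Let $\K\in\mathcal K(\B)$ with $\K\nto\A$. Then $\K\in\mathcal X(\A,\B)$, so the core $\K$ is a tree. Suppose that it is not exceptional. Then $\K^-$ is connected by Lemma~\ref{lem:connected}, and it is not equivalent to a tree by Proposition~\ref{prop:key}. Hence $\K^-\notin\mathcal X(\A,\B)$. Since $\K^-\to\B$, this means that $\K^-\to\A$.
\end{proof}

\begin{prop}\label{prop:thin}
Assume condition \textup{(iii)} of Theorem~\ref{thm:main}. Then every member of $\mathcal X(\A,\B)$ is equivalent to a member of $\mathcal K(\B)$, to a star, or to $\Z_m$ for a zigzag $\Z\in\mathcal K(\B)$. Moreover, condition \textup{(iv)} holds.
\end{prop}

\begin{proof}
Let $\X\in\mathcal X(\A,\B)$. It maps to a component of the core of $\B$. Choose $\K\in\mathcal K(\B)$ minimal in the homomorphism order subject to $\X\to\K$. Then $\K\nto\A$, so $\K$ is a tree. If $\K\to\X$, we are done. Otherwise $\X\to\K^-$ by Lemma~\ref{lem:pred}.

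If $\K$ were not exceptional, (iii) would give $\X\to\K^-\to\A$. If $\K$ were a star, $\X$ would map to a component of the core of $\K^-$. That component belongs to $\mathcal K(\B)$ and lies strictly below $\K$, contrary to minimality. So $\K$ is a zigzag, and Lemma~\ref{lem:zigzag} proves the first assertion.

Up to equivalence, $\mathcal X(\A,\B)$ is therefore covered by finitely many sequences
\[
\X_{j,0}\ge\X_{j,1}\ge\X_{j,2}\ge\cdots\qquad(1\le j\le k),
\]
some of which may be constant. For $\Y\in[\A,\B]$, let $n_j(\Y)$ be the least $n$ with $\X_{j,n}\to\Y$, or $\infty$ if there is none.

If $\Y\to\Y'$, then $n_j(\Y)\ge n_j(\Y')$ for all $j$. Conversely, assume these inequalities. A component of $\Y$ either maps to $\A$ or is equivalent to some $\X_{j,n}$ with $n\ge n_j(\Y)\ge n_j(\Y')$. In both cases it maps to $\Y'$. Thus $\Y\mapsto(n_1(\Y),\dots,n_k(\Y))$ is the required embedding.
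\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:digraphs}]
Among digraphs, every star and every zigzag maps to $\PP_3$, and $\PP_3$ is itself a zigzag. By Lemma~\ref{lem:zigzag}, a connected core is therefore an exceptional tree exactly when it maps to $\PP_3$. In particular, the members of $\mathcal K(\B)$ that come from stars are exceptional trees. Condition (iii) thus reduces to the stated condition on the core of $\B$.
\end{proof}

\section{Discussion}

\subsection*{Examples}

The exponent in Theorem~\ref{thm:main}(iv) cannot be bounded independently of the input, even for intervals built from zigzags alone.

\begin{exa}
Take a binary relation $E$ and unary relations $P_1,\dots,P_k,Q$. Let $\Z^i$ be a single edge whose tail satisfies $P_i$ and whose head satisfies $Q$. Let $\B$ be the disjoint union of $\Z^1,\dots,\Z^k$, and let $\A$ be a vertex with no tuples. By Lemma~\ref{lem:zigzag} and Theorem~\ref{thm:main}, $[\A,\B]$ is not universal. The structures
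\[
\Z^1_{2n_1+1}\sqcup\dots\sqcup\Z^k_{2n_k+1}
\]
form a copy of $(\mathbb N,\ge)^k$ in this interval.
\end{exa}

Outside digraphs, the predecessors of stars must be included in the test.

\begin{exa}\label{ex:star}
Let $\SSS$ be the star with tuples $R(v,a,b)$, $P(v)$ and $Q(v)$. One component of $\SSS^-$ has the tuples
\[
R(x,a,b),\quad R(y,a,b),\quad P(x),\quad Q(y).
\]
This is a core with a cycle. Every interval $[\A,\SSS]$ in which this component does not map to $\A$ is therefore universal.
\end{exa}

\subsection*{Intervals between trees}

Let $\SSS<\T$ be trees, where $\T$ is a core and is not exceptional. By Lemma~\ref{lem:pred} and Proposition~\ref{prop:key}, we have $\T^-\nto\SSS$, so $[\SSS,\T]$ is universal. Our embedding uses structures with cycles, whereas the results of~\cite{HNOS} concern the order of oriented trees itself. \emph{For an arbitrary signature, do the trees in $[\SSS,\T]$ already form a universal order?}

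\subsection*{Complexity of the test}

For a fixed signature, $\T^-$ has size polynomial in the size of $\T$. Condition (iii) can thus be checked in polynomial time with an NP oracle. \emph{What is the exact complexity of deciding whether an interval is universal?}

\end{document}
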